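\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{d_{\mathcal H}}
\newcommand{\tO}{\widetilde\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{The optimal rate of stability for the\\ inverse inclusion problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how an inclusion in an electrical conductor depends on local boundary
measurements. For inclusions of class $C^{m,\alpha}$ we show that, in every
dimension, the exact modulus of continuity is $|\log\eps|^{-(m+\alpha)}$. We
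also prove a logarithmic estimate for Lipschitz inclusions and a H\"older
estimate for analytic ones.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a conductor of unit conductivity which
contains an unknown region $D$ of conductivity $k\ne1$. A boundary voltage
$\phi\in H^{1/2}(\partial\Omega)$ induces the potential $u$ which solves
\begin{equation}\label{eq}
\operatorname{div}(\gamma\nabla u)=0\ \text{ in }\Omega,\qquad
u=\phi\ \text{ on }\partial\Omega,
\end{equation}
with $\gamma=1+(k-1)\chi_D$. The Dirichlet-to-Neumann map $\Lambda$ sends $\phi$
to the current $\partial u/\partial\nu$. The inverse inclusion problem, a case
of Calder\'on's problem \cite{c}, asks for $D$ in terms of $\Lambda$.

Uniqueness is due to Isakov \cite{is}. For inclusions of class $C^{1,\alpha}$,
Alessandrini and Di Cristo \cite{adc} proved that an error $\eps$ on $\Lambda$
causes an error at most $C|\log\eps|^{-\eta}$ on $\partial D$, with an
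unspecified $\eta\in(0,1]$. Their estimate has been extended to local data,
to variable and anisotropic coefficients, and to elasticity
\cite{dc,admr,fs,fmrs}, again with an unspecified exponent. In the opposite
direction, Di Cristo and Rondi \cite{dcr} adapted the entropy argument of
Mandache \cite{m} (see also \cite{krs}) to show that for $C^m$ inclusions the
exponent cannot exceed $2mn/(n-1)$.

Here we close this gap. For inclusions of class $C^{m,\alpha}$ the best exponent
is $m+\alpha$, see Theorems \ref{main} and \ref{opt}. In particular, under the
hypotheses of \cite{adc} it is $1+\alpha$. The estimate needs data only on a
portion of the boundary, and $k$ need not be known. We also treat Lipschitz
inclusions with rough anisotropic conductivity, with an explicit exponent which
is optimal for that class in the plane, and analytic inclusions, for which the
stability is of H\"older type.

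Two related lines of work should be mentioned. For polygons and polyhedra, which
depend on finitely many parameters, the stability is Lipschitz \cite{bf,abfv}. In
the plane, with full data, Clop, Faraco and Ruiz \cite{cfr} proved a logarithmic
$L^2$ estimate for a class of scalar conductivities which includes Lipschitz
inclusions of constant conductivity.

We follow the scheme of \cite{adc}, which rests on singular solutions
\cite{is,a1}. The data control a function $g(y)$ of the position $y$ of the
singularity, and upper and lower bounds for $g$ are compared near $\partial D$.
The exact rate comes from two changes.
\begin{enumerate}
\item[a)] We approach $\partial D$ by extending $g$ holomorphically along a
normal line. At distance $h$ this gives the smallness $\eps^{ch}$, where chains
of balls give $\eps^{ch^F}$ with $F$ large, see Proposition \ref{pnear}.
\item[b)] If the two inclusions are at distance $d$, we stop the singularity at
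the much larger distance $h\approx d^{1/(m+\alpha)}$. From there the two
interfaces are seen to enclose a thin layer, and the upper and lower bounds for
$g$ have the same order, see Proposition \ref{player}.
\end{enumerate}
The lower bounds use the energy inequalities of Kang, Seo and Sheen \cite{kss}
and Ikehata \cite{ik}. The holomorphic extension of harmonic functions is
classical, see \cite{h}. Oscillating planar examples of instability go back to
\cite{a2,m}.

Section 2 contains the hypotheses and the theorems. In Section 3 we deduce the
theorems from six auxiliary Propositions, which are proved in Section 4.

\section{The main results}

We write $x=(x',x_n)$, and denote by $B_r$ and $B'_r$ the balls centered at the
origin of $\R^n$ and $\R^{n-1}$.

\begin{definition}
A bounded open set $E$ is of Lipschitz class with constants $r_0,L>0$ if every
point of $\partial E$ is the origin of a Cartesian coordinate system (a chart)
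in which
\[
E\cap B_{r_0}=\{x\in B_{r_0}:x_n<\varphi(x')\},\qquad \varphi(0)=0,\qquad
|\nabla\varphi|\le L\ \text{ in }B'_{r_0}.
\]
It is of class $C^{m,\alpha}$, where $m\ge1$ and $0<\alpha\le1$, if the charts
can be chosen so that also $\nabla\varphi(0)=0$ and
$\|\varphi\|_{C^{m,\alpha}(B'_{r_0})}\le L$. It is analytic if they can be chosen
so that $\nabla\varphi(0)=0$ and $\varphi$ extends holomorphically, with modulus
at most $L$, to the ball of radius $r_0$ of $\mathbb C^{n-1}$.
\end{definition}

Given $r_0,L,M>0$ and $0<\lambda\le1/2$, we consider the following hypotheses.
\begin{enumerate}
\item[\emph{(H1)}] $\Omega$ is a domain of Lipschitz class with constants
$r_0,L$ and diameter at most $M$. The set $\Sigma\subset\partial\Omega$ contains
$\partial\Omega\cap B_{r_0}(P_0)$ for some $P_0\in\partial\Omega$.
\item[\emph{(H2)}] $D\subset\Omega$ is a nonempty open set of Lipschitz class
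with constants $r_0,L$, $\dist(D,\partial\Omega)\ge r_0$, and
$\Omega\setminus\overline D$ is connected.
\item[\emph{(H3)}] $\gamma$ is a measurable symmetric matrix field with
$\lambda I\le\gamma\le\lambda^{-1}I$, and $\gamma=I$ outside $D$. In the collar
\[
D^\flat=\{x\in D:\dist(x,\partial D)<r_0\}
\]
either $\gamma\ge(1+\lambda)I$ a.e., or $\gamma\le(1-\lambda)I$ a.e.
\end{enumerate}
The a priori data are $n,r_0,L,M,\lambda$, together with $m,\alpha$ when they
occur. Let $(D_i,\gamma_i)$, $i=1,2$, satisfy (H2) and (H3), and let $\Lambda_i$
be the Dirichlet-to-Neumann map of \eqref{eq} with $\gamma=\gamma_i$. We give
$H^{1/2}(\partial\Omega)$ the quotient norm of $H^1(\Omega)$. We assume that, for
some $0<\eps<1$,
\begin{equation}\label{data}
|\langle(\Lambda_1-\Lambda_2)\phi_1,\phi_2\rangle|\le
\eps\|\phi_1\|_{H^{1/2}}\|\phi_2\|_{H^{1/2}}
\quad\text{for all $\phi_1,\phi_2$ supported in }\Sigma .
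\end{equation}
The Hausdorff distance is denoted by $\dH$. In the next three theorems we assume
(H1)--(H3) and \eqref{data}, and the constants depend only on the a priori data.

\begin{theorem}\label{main}
Let $D_1,D_2$ be of class $C^{m,\alpha}$ with constants $r_0,L$, and let
$\gamma_i=k_iI$ in $D_i^\flat$, where $k_1,k_2$ are constants. Then
\[
\dH(\partial D_1,\partial D_2)\le C|\log\eps|^{-(m+\alpha)}.
\]
\end{theorem}

\begin{theorem}\label{lip}
With no further assumption,
\[
\dH(\partial D_1,\partial D_2)\le C|\log\eps|^{-\eta_L},\qquad
\eta_L=\frac2\pi\arctan\frac1L .
\]
\end{theorem}

\begin{theorem}\label{anal}
Let $D_1,D_2$ be analytic with constants $r_0,L$, and let $\gamma_i=k_iI$ in
$D_i$, where $k_1,k_2$ are constants. Then, for some $\eta>0$,
\[
\dH(\partial D_1,\partial D_2)\le C\eps^{\eta}.
\]
\end{theorem}

The next theorem shows that the logarithmic exponents cannot be increased, even
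when $\Sigma=\partial\Omega$.

\begin{theorem}\label{opt}
\emph{(i)} Let $n\ge2$, $k>0$, $k\ne1$, $\Omega=B_1$ and $s=m+\alpha$. There are
$r_0,L,c>0$ such that, for every small $\eps$, there are two inclusions of class
$C^{m,\alpha}$ with constants $r_0,L$ which satisfy (H2), satisfy \eqref{data}
with $\gamma_i=1+(k-1)\chi_{D_i}$ and $\Sigma=\partial\Omega$, and for which
\begin{equation}\label{below}
\dH(\partial D_1,\partial D_2)\ge c|\log\eps|^{-s}.
\end{equation}
The same holds with $s=1$ in the Lipschitz class, for any prescribed $L>0$.

\emph{(ii)} Let $n=2$, $L>0$ and $\eta_L<s<1$. There are $\Omega,r_0,M,\lambda,c$
such that, for every small $\eps$, there are two pairs $(D_i,\gamma_i)$ for which
(H1)--(H3), \eqref{data} with $\Sigma=\partial\Omega$, and \eqref{below} hold.
\end{theorem}

\begin{remark}
The setting of \cite{adc} is the case $m=1$, $\Sigma=\partial\Omega$,
$\gamma_i=1+(k-1)\chi_{D_i}$ of Theorem \ref{main}. That theorem also allows
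$k_1\ne k_2$ and arbitrary conductivities beyond the collars. Hence, if
$\partial\Omega$ is connected and the inclusions have cavities, it applies (with
a smaller $r_0$) to the sets obtained by filling the cavities. We make no claim
about the boundaries of the cavities.
\end{remark}

\begin{remark}
The conductivities in Theorem \ref{opt}(ii) are anisotropic. For Lipschitz
inclusions of constant scalar conductivity, and for the class of Theorem
\ref{lip} when $n\ge3$, our results only place the best exponent between $\eta_L$
and $1$. Note that $\eta_L\to1$ as $L\to0$.
\end{remark}

\section{Proofs of the Theorems}

The letters $C,c$ denote positive constants which depend only on the a priori
data, and ``small'' means smaller than such a constant. Let
\[
d=\dH(\overline D_1,\overline D_2),\qquad \sigma=\gamma_1-\gamma_2 .
\]
We may assume that $d>0$ and, exchanging the indices if necessary, that
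$\dist(x_0,D_2)=d$ for some $x_0\in\overline D_1$. We use a chart of $D_2$
centered at a point of $\partial D_2$ nearest to $x_0$, and call $\varphi_2$ its
graph function. Thus $|x_0|=d$.

As is usual for local data, we enlarge the domain to
$\tO=\Omega\cup B_{r_0/2}(P_0)$ and put $\gamma_i=I$ outside $\Omega$. Let $y_0$
be the point at height $r_0/4$ above $P_0$ in the chart of $\Omega$ at $P_0$.

\begin{proposition}\label{pgeo}
\emph{(i)} $\dH(\partial D_1,\partial D_2)\le Cd$.

\emph{(ii)} There is a constant $c_0\in(0,1)$ such that every
$x\in\Omega\setminus\overline D_2$ with $\dist(x,\partial\Omega)\ge r_0/2$ is
joined to $y_0$ by an arc $\zeta:[0,T]\to\tO$ of unit speed, with $T\le1/c_0$ and
\[
\dist(\zeta(t),\partial\tO)\ge c_0,\qquad
\dist(\zeta(t),D_2)\ge c_0\big(t+\dist(x,D_2)\big).
\]
If $x=x_0$ and $d\le r_0/8$, we can take $\zeta(t)=x_0+te_n$ for $t\le r_0/8$.

\emph{(iii)} Let $D_1,D_2$ be of class $C^{m,\alpha}$ and let $d$ be small. In a
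cylinder $B'_{r_1}\times(-r_1,r_1)$, with $r_1\ge c$, the set $D_1$ is the
subgraph of a function $\varphi_1$, and
\begin{equation}\label{gap}
\varphi_1-\varphi_2\ge d/2\quad\text{in }B'_\ell
\end{equation}
with $\ell=c\,d^{1/(m+\alpha)}$. If $D_1,D_2$ are analytic, \eqref{gap} holds
with $\ell=c/|\log d|$.
\end{proposition}

We fix a constant $r_*\le\min\{c_0,r_0\}/4$ with
$B_{2r_*}(y_0)\subset\tO\setminus\overline\Omega$, and set
\[
W=\{y\in\tO\setminus\overline{D_1\cup D_2}:\dist(y,\partial\tO)>r_*\},\qquad
\delta(y)=\min\{r_*,\dist(y,\partial W)\}.
\]
Conditions on $\delta(y)$ will always include $y\in W$.

Our singular solutions are multipoles of order $m$, where we put $m=1$ for
Theorems \ref{lip} and \ref{anal}. Let $\varrho_r$ be a standard radial mollifier
supported in $B_r$. For $y\in W$ and $r=\delta(y)/2$, define
$u_i^y\in H_0^1(\tO)$ by
\begin{equation}\label{defu}
\int_{\tO}\gamma_i\nabla u_i^y\cdot\nabla v=\mathcal L_y(v):=
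\partial_n^m(\varrho_r*v)(y)\qquad\text{for all }v\in H^1_0(\tO).
\end{equation}
Taking $v=u_i^y$ gives
\begin{equation}\label{energy}
\|\nabla u_i^y\|^2_{L^2(\tO)}\le C\delta(y)^{2-n-2m}.
\end{equation}
Let $F\in L^2(\tO;\R^n)$ vanish in $B_r(y)$, and let $v_F\in H_0^1(\tO)$ solve
$\operatorname{div}(\gamma_i\nabla v_F)=\operatorname{div}F$. Then
$\|\nabla v_F\|_{L^2}\le C\|F\|_{L^2}$ and, by the mean value property,
\begin{equation}\label{dual}
\int_{\tO}F\cdot\nabla u_i^y=\mathcal L_y(v_F)=\partial_n^mv_F(y).
\end{equation}
In particular $y\mapsto\nabla u_i^y$ is harmonic in $W$ with values in
$L^2(D_1\cup D_2)$. We define
\[
f(y,w)=\int_{D_1\cup D_2}\sigma\nabla u_1^y\cdot\nabla u_2^w,\qquad g(y)=f(y,y).
\]
The function $f$ is continuous in $W\times W$ and harmonic in each variable. If
$y\in B_{r_*/2}(y_0)$, then $u_i^y$ solves the homogeneous equation in $\Omega$
and its trace is supported in $\Sigma$. Hence
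$g(y)=\langle(\Lambda_1-\Lambda_2)u_1^y,u_2^y\rangle$, and \eqref{data} and
\eqref{energy} give
\begin{equation}\label{start}
|g|\le C\eps\quad\text{in }B_{r_*/2}(y_0).
\end{equation}
Two Propositions carry this smallness towards the inclusions.

\begin{proposition}\label{pchain}
Let $0<\rho\le r_*$, and let $|f(y,w)|\le Q$ whenever
$\delta(y),\delta(w)\ge\rho/2$. If $y_1,y_2$ are joined by an arc of length at
most $J\rho$ on which $\delta\ge\rho$, then
\[
\sup_{B_{\rho/16}(y_2)}|g|\le CQ\Big(\frac1Q\sup_{B_{\rho/16}(y_1)}|g|\Big)^\theta,
\]
where $\theta\in(0,1)$ depends only on $J$.
\end{proposition}

\begin{proposition}\label{pnear}
Let $c_L=1/(8(1+L))$. Put $\mu=1$ if $D_2$ is of class $C^{1,\alpha}$, and
$\mu=1/\eta_L$ in the general case. There is a constant $h_0>0$ with the
following property. If $d/c_L\le h\le h_0$, $Q\ge\eps$, and $|f(y,w)|\le Q$
whenever $\delta(y),\delta(w)\ge c_Lh$, then
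\[
|g|\le CQ\,(\eps/Q)^{ch^\mu}\quad\text{in }B_{c_Lh}(he_n).
\]
\end{proposition}

We have two lower bounds for $g$. The first concerns points which are much closer
to one inclusion than to the other. The second concerns points from which the two
inclusions almost coincide.

\begin{proposition}\label{prough}
Let $m=1$. There is a constant $c_1\in(0,1)$ such that, if $y\in W$ and
$\dist(y,D_1)\le c_1\min\{1,\dist(y,D_2)\}$, then
$|g(y)|\ge c\dist(y,D_1)^{-n}$.
\end{proposition}

\begin{proposition}\label{player}
Under the hypotheses of Theorem \ref{main}, put
\[
\kappa=|k_1-k_2|,\quad Z=\{x\in D_1\cap D_2:\dist(x,\partial D_2)\ge r_0/2\},
\quad b=\|\sigma\|_{L^\infty(Z)}.
\]
Let $\ell>0$ satisfy \eqref{gap}, and let $Q=(d+\kappa\ell)\,\ell^{1-n-2m}$. If
$\ell$, $d/\ell$ and $b/Q$ are small, there is $h\in[c\ell,C\ell]$ such that
\[
|g(he_n)|\ge cQ,\qquad
|f(y,w)|\le CQ\quad\text{whenever }\delta(y),\delta(w)\ge c_Lh .
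\]
\end{proposition}

The last Proposition is used for the examples.

\begin{proposition}\label{psym}
Let $\gamma^\pm$ be scalar conductivities in $B_1$, with values in
$[\lambda,\lambda^{-1}]$ and equal to $1$ outside $B_{3/4}$. Suppose that the
rotation by $\pi/N$ in the $(x_1,x_2)$ plane exchanges $\gamma^+$ and $\gamma^-$.
Then
\[
\|\Lambda^+-\Lambda^-\|_{\mathcal L(H^{1/2},H^{-1/2})}\le C(3/4)^{N/2}.
\]
\end{proposition}

By Proposition \ref{pgeo}(i), to prove the stability estimates it suffices to
bound $d$. We begin with the Lipschitz case, on which the other two depend.

\begin{proof}[Proof of Theorem \ref{lip}]
Let $\zeta$ be the arc of Proposition \ref{pgeo}(ii) which starts at $x_0$. Fix
$c_2>0$ with
\[
c_2\le c_0c_1/2,\qquad c_2(c_0^{-1}+M)\le\min\{c_1,r_*\}.
\]
The difference $\dist(\zeta(t),D_1)-c_2(t+d)$ is negative at $t=0$ and positive
at $t=T$. Let $t_0$ be its last zero and put $\rho=c_2(t_0+d)$. Then
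$\delta\ge\rho$ on $\zeta([t_0,T])$, and Proposition \ref{prough} gives
\begin{equation}\label{touch}
|g(\zeta(t_0))|\ge c\rho^{-n}.
\end{equation}
Since $\dist(\cdot,D_1)\ge\dist(\cdot,D_2)-d$, we have
$c_2(t_0+d)\ge c_0(t_0+d)-d$. Therefore $t_0\le Cd$ and $cd\le\rho\le Cd$.

By \eqref{energy}, $|f(y,w)|\le C\rho^{-n}$ whenever
$\delta(y),\delta(w)\ge\rho/2$. Suppose that $d\ge d_0$, where $d_0$ is a given
constant. Proposition \ref{pchain} with $J\le C/d_0$, together with \eqref{start}
and \eqref{touch}, bounds $\eps$ from below in terms of $d_0$. Since $d\le M$, the
estimate is then trivial. So we may assume that $d$ is small.

Take $h=C_1d$, with $C_1$ so large that $h\ge t_0$, $c_Lh\ge d+\rho$. Then
$\zeta(h)=x_0+he_n$ and $B_{\rho/16}(\zeta(h))\subset B_{c_Lh}(he_n)$. Apply
Proposition \ref{pnear} with $Q=Cd^{-n}\ge1$, and then Proposition \ref{pchain}
along $\zeta([t_0,h])$, for which $J\le C$. We obtain
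\[
|g(\zeta(t_0))|\le Cd^{-n}\eps^{cd^\mu},\qquad\mu=1/\eta_L .
\]
Comparison with \eqref{touch} gives $d^\mu|\log\eps|\le C$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{anal}]
We may assume that $\eps$ is small and hence, by the preceding proof, that $d$ is
small. Suppose that $\ell$ satisfies the hypotheses of Proposition \ref{player}.
Then either $CQ<\eps$, or Proposition \ref{pnear} applies with $\mu=1$ and gives
$cQ\le CQ(\eps/(CQ))^{c\ell}$. In both cases
\begin{equation}\label{key}
Q\le e^{C/\ell}\,\eps .
\end{equation}

For Theorem \ref{main}, let $s=m+\alpha>1$ and take $\ell=cd^{1/s}$ from
Proposition \ref{pgeo}(iii). Then $\ell$ and $d/\ell$ are small. Moreover
$Q\ge c\,\ell^{s+1-n-2m}$ is large, because $s\le m+1<2m+n-1$. As $b\le C$, the
ratio $b/Q$ is small. Now \eqref{key} gives $|\log\eps|\le C/\ell$, that is,
$d\le C|\log\eps|^{-s}$.

For Theorem \ref{anal}, we regard the inclusions as $C^{1,1}$ sets, after
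adjusting $r_0$ and $L$, and take $\ell=c/|\log d|$. Here
$b\le\kappa\le\ell^nQ$, so $b/Q$ is small. Now \eqref{key} gives
$d\le Q\le d^{-C}\eps$, that is, $d\le\eps^{1/(1+C)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
In both parts we let $N$ be the least integer for which the bound obtained from
Proposition \ref{psym} is at most $\eps$. Thus $N$ is comparable to $|\log\eps|$.

(i) For $\omega\in S^{n-1}$ let $Y_N(\omega)=\re(\omega_1+i\omega_2)^N$. With a
small fixed $a>0$, put
\[
D^\pm=\big\{t\omega:\ 0\le t<\tfrac12\big(1\pm aN^{-s}Y_N(\omega)\big)\big\}.
\]
We have $\|Y_N\|_{C^j}\le C_jN^j$. By interpolation, the sets $D^\pm$ are of class
$C^{m,\alpha}$ with constants independent of $N$. If $s=1$, they are of Lipschitz
class with any prescribed $L$, provided that $a$ and $r_0$ are small. Their
boundaries are radial graphs of bounded slope which are $aN^{-s}$ apart at
$\omega=e_1$. Hence $\dH(\partial D^+,\partial D^-)\ge cN^{-s}$. The rotation by
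$\pi/N$ exchanges $D^+$ and $D^-$, so Proposition \ref{psym} applies.

(ii) We transplant such an example near a reentrant corner. In $\mathbb C$ let
\[
G^\pm=\{w:\ |w|<1+aN^{-1}(1\pm\cos(N\arg w))\}\supset B_1 .
\]
Let $\mathcal M(w)=(w-1)/(w+1)$ and $S(te^{i\phi})=t^se^{i\Theta(\phi)}$. Here
$\Theta(\phi)=s\phi$ for $|\phi|\le\pi/2$, and $\Theta$ maps $[\pi/2,3\pi/2]$
affinely onto $[s\pi/2,2\pi-s\pi/2]$. The map
$\Phi=\mathcal M^{-1}\circ S\circ\mathcal M$ is an odd quasiconformal
homeomorphism of the plane, of distortion $\mathcal K$, say. It is conformal for
$|w|>1$, and
\begin{equation}\label{corner}
\Phi'(w)=(2^{1-s}s+o(1))(w-1)^{s-1}\qquad\text{as }w\to1,\ |w|\ge1 .
\end{equation}
Put $\Omega=\Phi(B_4)$, $D^\pm=\Phi(G^\pm)$, $k=2\mathcal K$ and
\[
\gamma^\pm=\Big[\big(1+(k-1)\chi_{G^\pm}\big)
\frac{D\Phi\,D\Phi^T}{\det D\Phi}\Big]\circ\Phi^{-1}.
\]
Then $\gamma^\pm=I$ outside $D^\pm$, and $2I\le\gamma^\pm\le2\mathcal K^2I$ in
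$D^\pm$. The change of variables preserves $H^1$ and the Dirichlet forms, and is
smooth near $\partial B_4$. Proposition \ref{psym}, rescaled to $B_4$, therefore
bounds the difference of the two maps by $C(3/4)^{N/2}$.

The point $w_N=1+2a/N$ lies on $\partial G^+$, at distance at least $c/N$ from
$G^-$. By \eqref{corner} and Koebe's one-quarter theorem,
$\dist(\Phi(w_N),D^-)\ge cN^{-s}$.

It remains to check the Lipschitz constants. The tangents to $\partial G^\pm$ make
an angle at most $a$ with the circles centered at $0$. Also
$|\arg(w-1)|\le\pi/2+o(1)$ as $w\to1$ with $|w|\ge1$. By \eqref{corner}, near
$\Phi(\pm1)$ the tangents to $\partial D^\pm$ make an angle at most
$(1-s)\pi/2+a+o(1)$ with the vertical, uniformly in $N$. Since $s>\eta_L$, we have
$(1-s)\pi/2<\arctan L$. For small $a$, the curves are thus graphs of slope at most
$L$ in fixed neighborhoods of $\Phi(\pm1)$. Away from $\pm1$, the derivative
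$\Phi'$ is uniformly continuous and does not vanish on $1\le|w|\le2$, so on short
arcs the tangents vary by at most $2a+o(1)$. Hence (H1) and (H2) hold with the
given $L$ and with $r_0$ independent of $N$.
\end{proof}

\section{Proofs of the auxiliary Propositions}

In a chart of a Lipschitz set $D$, the height $H(x)=x_n-\varphi(x')$ satisfies
\begin{equation}\label{height}
\frac{H(x)}{1+L}\le\dist(x,D)\le H(x)\qquad\text{for }x\in B_{r_0/2}\setminus D .
\end{equation}

\begin{proof}[Proof of Proposition \ref{pgeo}]
(i) Let $x\in\partial D_1$ and $r=\dist(x,\partial D_2)\le M$. If $B_r(x)$ misses
$D_2$, then $r\le d$. Otherwise $B_r(x)\subset D_2$. By \eqref{height} this ball
contains a point at distance at least $cr$ from $D_1$, so $cr\le d$. The same
argument applies with the indices exchanged.

(ii) If $\dist(x,D_2)\le r_0/8$, we first move upwards by $r_0/8$ in the chart at
a nearest boundary point, and use \eqref{height}. In any case we are then at
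distance at least $c$ from the boundary of the Lipschitz domain
$\Omega\setminus\overline D_2$. For small $\rho$, the points of this domain at
distance greater than $\rho$ from its boundary form a connected set
\cite[Proposition 5.5]{arrv}. Cover this set by at most $C$ balls of radius
$\rho/4$ centered in it. Joining centers of intersecting balls, we get a polygonal
arc of length at most $C$, at distance at least $\rho/2$ from the boundary, which
reaches the point at depth $r_0/4$ below $P_0$. We end with the vertical segment
through $P_0$ to $y_0$.

(iii) This type of argument is standard, compare \cite[Proposition 3.6]{abrv}. By
(i) there is $P_1\in\partial D_1$ with $|P_1|\le Cd$. Let $\nu$ be the outer normal
there. In $B_r$, the sets $D_1$ and $D_2$ agree with $\{x\cdot\nu<0\}$ and
$\{x_n<0\}$ outside strips of width $C(r^{1+\alpha}+d)$. Since
$\dH(\overline D_1,\overline D_2)=d$, it follows that
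$|\nu-e_n|\le C(r^\alpha+d/r)$. For $r=\sqrt d$ this is small. The implicit
function theorem then turns the chart of $D_1$ at $P_1$ into a representation
$x_n<\varphi_1(x')$ in a fixed cylinder, with $\|\varphi_1\|_{C^{m,\alpha}}\le C$.
In the analytic case it gives a bounded holomorphic extension of $\varphi_1$ to a
fixed complex ball.

Put $\psi=\varphi_1-\varphi_2$. By (i), $|\psi|\le Cd$. Since
$x_0=de_n\in\overline D_1$, we have $\psi(0)\ge d$. Interpolation between $L^\infty$
and $C^{m,\alpha}$ gives $|\nabla\psi|\le Cd^{1-1/(m+\alpha)}$, and \eqref{gap}
follows.

In the analytic case, take $x'$ near $0$ and a real unit vector $v$. The function
$z\mapsto\psi(x'+zv)$ is bounded by $C$ in a fixed disc and by $Cd$ on its real
diameter. The two constants theorem in the two half discs bounds it by
$Cd^{1-C|z|}$, which is at most $Cd$ for $|z|=1/|\log d|$. Cauchy's estimate gives
$|\nabla\psi|\le Cd|\log d|$, and \eqref{gap} follows.
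\end{proof}

Propositions \ref{pchain} and \ref{pnear} rest on two lemmas. In them, $f$ is any
continuous function which is harmonic in each variable, and $g(y)=f(y,y)$.

\begin{lemma}\label{lext}
Let $|f|\le1$ in $B_R(y)\times B_R(y)$ and let $|v|=1$. Then $t\mapsto g(y+tv)$
extends holomorphically to $|z|<R$, with modulus at most
$4\big(R/(R-|z|)\big)^{2n}$.
\end{lemma}

\begin{proof}
We may take $y=0$, $R=1$ and, by dilation, $f$ continuous up to the boundary. With
the normalized measure on the sphere,
\[
g(tv)=\iint P(t,\omega)P(t,\omega')f(\omega,\omega')\,d\omega\,d\omega',\qquad
P(z,\omega)=\frac{1-z^2}{(1-2z\,\omega\cdot v+z^2)^{n/2}} .
\]
If $\omega\cdot v=\cos\phi$, the quadratic in the denominator is
$(1-ze^{i\phi})(1-ze^{-i\phi})$. So $P$ is holomorphic for $|z|<1$ and
$|P|\le2(1-|z|)^{-n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pchain}]
Let $y$ lie on the arc. On each line through $y$, Lemma \ref{lext} with $R=\rho/2$
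extends $g$ to $|z|<\rho/4$ with the bound $CQ$. Apply the two constants theorem in
this disc, slit along $[-\rho/16,\rho/16]$. It gives
\[
\sup_{B_{\rho/8}(y)}|g|\le CQ\Big(\frac1Q\sup_{B_{\rho/16}(y)}|g|\Big)^{\theta_0}
\]
with an absolute $\theta_0\in(0,1)$. We iterate along the arc, in at most $16J+1$
steps of length at most $\rho/16$.
\end{proof}

\begin{lemma}\label{lcone}
Let $K,r>0$, $0\le\alpha\le1$ and
$\mathcal C=\{x\in B_r:x_n>K|x'|^{1+\alpha}\}$. Put $\mu=1$ if $\alpha>0$, and
$\mu=\pi/(2\vartheta)$ with $\vartheta=\arctan(1/K)$ if $\alpha=0$. There are
$r',C,c>0$, depending only on $n,K,r,\alpha$, with the following property. If
$|f|\le1$ in $\mathcal C\times\mathcal C$ and $|g(te_n)|\le\tau\le1$ for
$r'\le t\le3r'$, then
\[
|g(te_n)|\le C\tau^{ct^\mu}\qquad\text{for }0<t\le r'.
\]
\end{lemma}

\begin{proof}
Let $R(T)=\dist(Te_n,\partial\mathcal C)$ for $0<T\le r/2$. By Lemma \ref{lext},
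$t\mapsto g(te_n)$ extends to each disc $|z-T|<R(T)$. Two such discs which meet
share a real interval, so the extensions define one holomorphic function $G$. With
$r'$ small, define the convex domain
\[
\Pi=\begin{cases}
\{|\xi|<4r':|\arg\xi|<\vartheta\}&\text{if }\alpha=0,\\
\{|\xi|<4r':\re\xi>2K'|\xi|^{1+\beta}\}&\text{if }\alpha>0,
\end{cases}
\]
where $\beta=\alpha/(2+\alpha)$ and $K'=(4K)^{1/(2+\alpha)}$. Let $0<h\le r'/2$. We
claim that for every $z=h+\xi$ with $\xi\in\Pi$ there is $T\le r/2$ such that
\begin{equation}\label{disc}
R(T)-|z-T|\ge ch,\qquad R(T)\le T\le C|z|^2/h .
\end{equation}

If $\alpha=0$, take $T=h+|\xi|/\cos\vartheta$. Then
$|z-T|\le|\xi|\tan\vartheta$ and $R(T)=h\sin\vartheta+|\xi|\tan\vartheta$, which
gives \eqref{disc}.

If $\alpha>0$, put $a=\re z\ge h$. For small $r'$,
\[
K'|z|^{1+\beta}\le2K'(h^{1+\beta}+|\xi|^{1+\beta})\le a .
\]
Take $T=|z|^2/a$. Then $a\le T\le|z|^{1-\beta}/K'\le r/2$. Raising the displayed
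inequality to the power $2+\alpha$ gives $KT^{1+\alpha}\le a/4$. Hence
\[
R(T)\ge T-KT^{1+\alpha}\ge T-a/4,\qquad |z-T|=\sqrt{T^2-aT}\le T-a/2,
\]
and \eqref{disc} holds again.

By \eqref{disc} and Lemma \ref{lext}, the holomorphic function
\[
F(\xi)=\Big(\frac h{h+\xi}\Big)^{4n}G(h+\xi)
\]
is bounded in $\Pi$ by a constant independent of $h$. On $I_0=[r',2r']$ we have
$|F|\le\tau$. Let $\omega$ be the harmonic measure of $I_0$ in $\Pi\setminus I_0$.
The two constants theorem gives
\[
|g(2he_n)|=2^{4n}|F(h)|\le C\tau^{\omega(h)} .
\]
It remains to show that $\omega(h)\ge ch^\mu$. If $\alpha=0$, the map
$\xi\mapsto\xi^\mu$ takes $\Pi$ onto a half disc, and Hopf's lemma applies. If
$\alpha>0$, consider the harmonic function $\Psi=\re(\xi+K''\xi^{1+\beta})$. Along
$\partial\Pi$ we have $\arg\xi\to\pm\pi/2$ as $\xi\to0$, and
$\cos((1+\beta)\pi/2)<0$. So, for $K''$ large and $r''<r'$ small, $\Psi<0$ on
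$\partial\Pi\cap\{0<|\xi|\le r''\}$. The part of
$\overline\Pi\cap\{|\xi|=r''\}$ where $\Psi\ge0$ is then compact in $\Pi$, and
$\omega\ge c$ there. By the maximum principle $\omega\ge c\Psi$ in
$\Pi\cap\{|\xi|<r''\}$. Since $\Psi(h)\ge h$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pnear}]
Put $\alpha=0$ in the Lipschitz case. Then $\varphi_2(x')\le K|x'|^{1+\alpha}$,
with $K=L$ if $\alpha=0$ and $K\le C$ otherwise. Take $\mathcal C$ as in Lemma
\ref{lcone} with $r=r_0/4$. Given $y\in B_{c_Lh}(he_n)$, let $v=y-\frac h2e_n$. The
height $H$ is positive on $\mathcal C$ and has Lipschitz constant at most $1+L$.
Hence $H\ge h/4$ on $v+\mathcal C$. By \eqref{height} and $d\le c_Lh$, we have
$\delta\ge c_Lh$ on $v+\mathcal C$. So $|f|\le Q$ when both variables lie in this
set.

The points $v+te_n$ with $r'\le t\le3r'$ are at distance at least $c$ from $D_2$.
For small $h_0$, the distance $d$ is small, and Proposition \ref{pgeo}(ii) joins
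these points to $y_0$ by arcs on which $\delta\ge c\ge2c_Lh$. By \eqref{start} and
Proposition \ref{pchain}, $|g|\le CQ(\eps/Q)^\theta$ at these points. We conclude by
Lemma \ref{lcone}, applied to $f/Q$ with $t=h/2$.
\end{proof}

For the lower bounds we use the following form of the inequalities of
\cite{kss,ik}. We omit the superscript $y$.

\begin{lemma}\label{lmono}
We have $|g(y)|\le C\int|\sigma||\nabla u_2|^2$. Suppose that on a set $E$ the
matrix $\gamma_2$ is scalar and that, for some $\tau\ge0$, either $\sigma\ge\tau I$
on $E$ or $\sigma\le-\tau I$ on $E$. Then
\[
|g(y)|\ge c\tau\int_E|\nabla u_2|^2-C\int_{\tO\setminus E}|\sigma||\nabla u_2|^2 .
\]
\end{lemma}

\begin{proof}
Let $v=u_1-u_2$. By \eqref{defu},
$\int\gamma_1\nabla v\cdot\nabla v=-\int\sigma\nabla u_2\cdot\nabla v$. By the
Cauchy--Schwarz inequality, this quantity lies between $0$ and
$\int\sigma\gamma_1^{-1}\sigma\nabla u_2\cdot\nabla u_2$. Since
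$g=\int\sigma\nabla u_2\cdot\nabla u_2+\int\sigma\nabla u_2\cdot\nabla v$, we get
\[
\int(\sigma-\sigma\gamma_1^{-1}\sigma)\nabla u_2\cdot\nabla u_2\le g(y)\le
\int\sigma\nabla u_2\cdot\nabla u_2 .
\]
Where $\gamma_2$ is scalar, the matrix on the left is $\gamma_2\gamma_1^{-1}\sigma$,
a product of commuting factors. We use the left inequality if $\sigma\ge\tau I$ on
$E$, and the right one otherwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prough}]
Let $u_0$ solve \eqref{defu} with conductivity $I$. By \eqref{defu},
\[
g(y)=\mathcal L_y(u_2)-\mathcal L_y(u_1)=g_1-g_2,\qquad
g_i=\mathcal L_y(u_0)-\mathcal L_y(u_i).
\]
Thus $g_i$ is the analogue of $g(y)$ for the pair $(\gamma_i,I)$, and Lemma
\ref{lmono} applies to it.

Let $\Gamma$ be the fundamental solution of $-\Delta$. On $D_1\cup D_2$ the function
$u_0$ is the sum of $-\partial_n\Gamma(\cdot-y)$ and a harmonic correction. The
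energy of the correction is at most $C$, because $\dist(y,\partial\tO)>r_*$. The
Hessian of $\Gamma$ is nondegenerate, so $|\nabla\partial_n\Gamma(x)|$ is comparable
to $|x|^{-n}$.

Let $\rho_i=\dist(y,D_i)$. Lemma \ref{lmono} gives $|g_2|\le C\rho_2^{-n}+C$. For
small $\rho_1$, the set $D_1^\flat\cap B_{2\rho_1}(y)$ has measure at least
$c\rho_1^n$, while $D_1\setminus D_1^\flat$ is at distance at least $r_0$ from $y$.
So Lemma \ref{lmono} with $E=D_1^\flat$ gives $|g_1|\ge c\rho_1^{-n}-C$. The claim
follows if $c_1$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{player}]
We use the Schauder estimate for transmission problems, see \cite{dbef,lv} for
$m=1$ and \cite{dx} for $m\ge2$. Let $B_R(x)\subset\tO$, $R\le r_0/4$, be a ball
which does not meet $D_i\setminus D_i^\flat$, and let
$\operatorname{div}(\gamma_i\nabla v)=0$ in it. Then, for some $\alpha'>0$ depending
only on $n$ and $\alpha$,
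\begin{equation}\label{schauder}
\sum_{j=1}^mR^{j-1}\|\nabla^jv\|_{L^\infty}+R^{\alpha'}[\nabla v]_{\alpha'}
\le CR^{-n/2}\|\nabla v\|_{L^2(B_R(x))}.
\end{equation}
The left side is computed separately on $B_{R/2}(x)\cap D_i$ and on
$B_{R/2}(x)\setminus\overline D_i$.

The set $D_1\cup D_2$ is the union of $Z$ and of
\[
A=(D_1\setminus D_2)\cup(D_2\setminus D_1),\qquad E=(D_1\cap D_2)\setminus Z .
\]
By Proposition \ref{pgeo}(i), $A$ lies within distance $Cd$ of $\partial D_2$. Hence
$|A\cap B_R(y)|\le CdR^{n-1}$ for every ball $B_R(y)$. On $E$ we have
$\sigma=(k_1-k_2)I$.

\medskip\noindent\emph{Step 1. Upper bounds.} We claim that, for $y\in W$,
\begin{equation}\label{point}
|\nabla u_i^y(x)|\le C\delta(y)^{1-m}|x-y|^{-n}\ \text{ a.e.\ in }A\cup E,\qquad
\|\nabla u_i^y\|_{L^2(Z)}\le C .
\end{equation}
Let $x\in A\cup E$, so that $|x-y|\ge\delta(y)$. Put $R=c|x-y|$, with $c\le1/4$ so
small that $R\le r_*/2$. If $F$ is supported in $B_R(x)$, then \eqref{schauder} gives
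$|\nabla v_F|\le CR^{-n/2}\|F\|_{L^2}$ in $B_{R/2}(y)$. As $v_F$ is harmonic in
$B_{c\delta(y)/2}(y)$, it follows that
\[
|\partial_n^mv_F(y)|\le C\delta(y)^{1-m}R^{-n/2}\|F\|_{L^2}.
\]
By \eqref{dual}, $\|\nabla u_i^y\|_{L^2(B_R(x))}\le C\delta(y)^{1-m}R^{-n/2}$. Applying
\eqref{schauder} in $B_R(x)$ gives the first bound in \eqref{point}. If $F$ is
supported in $Z$, then \eqref{schauder} in $B_{r_*}(y)$ gives
$|\partial_n^mv_F(y)|\le C\|F\|_{L^2}$. By \eqref{dual}, this is the second bound.

Summing over dyadic annuli, we obtain for $R\ge\delta(y)$
\begin{equation}\label{tails}
\int_{A\setminus B_R(y)}|\nabla u_i^y|^2\le Cd\,\delta(y)^{2-2m}R^{-n-1},\qquad
\int_E|\nabla u_i^y|^2\le C\delta(y)^{2-n-2m}.
\end{equation}
In particular,
\begin{equation}\label{upper}
\int|\sigma||\nabla u_i^y|^2\le C\big(d+\kappa\delta(y)\big)\delta(y)^{1-n-2m}+Cb .
\end{equation}

\medskip\noindent\emph{Step 2. The gradient does not vanish near the interface.}
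Let $h$ and $d/h$ be small and let $y=he_n$, so that $ch\le\delta(y)\le h$. We claim
that, for a constant $c_3\in(0,1/4)$,
\begin{equation}\label{nondeg}
|\nabla u_2^y|\ge c\,h^{1-n-m}\quad\text{a.e.\ in }B_{c_3h}.
\end{equation}
As in \cite{adc}, we compare with a flat interface. Let $\gamma_0=k_2$ for $x_n<0$
and $\gamma_0=1$ for $x_n>0$. For $w_n>0$ and $w^\star=(w',-w_n)$, its fundamental
solution is
\[
\Gamma_0(x,w)=\begin{cases}
\Gamma(x-w)+\frac{1-k_2}{1+k_2}\Gamma(x-w^\star)&\text{if }x_n>0,\\[1mm]
\frac2{1+k_2}\Gamma(x-w)&\text{if }x_n<0 .
\end{cases}
\]
Let $V(x)=\mathcal L_y(\Gamma_0(x,\cdot))$. Outside $B_{\delta(y)/2}(y)$ it equals
$\partial_{y_n}^m\Gamma_0(x,y)$, and $|\nabla V|\le C|x-y|^{1-n-m}$ there. Both
one-sided limits of $\partial_nV$ at the origin are nonzero multiples of
$h^{1-n-m}$. By homogeneity there is $c_4>0$ such that
$|\nabla V|\ge c_4h^{1-n-m}$ in $B_{c_3h}$, for every small $c_3$.

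Let $\chi\in C_c^\infty(B_{r_0/2})$ equal $1$ in $B_{r_0/4}$. For $v\in H_0^1(\tO)$,
\begin{align*}
\int\gamma_2\nabla(u_2^y-\chi V)\cdot\nabla v
={}&\int(\gamma_0-\gamma_2)\chi\nabla V\cdot\nabla v\\
&+\int\gamma_0v\nabla V\cdot\nabla\chi-\int\gamma_2V\nabla\chi\cdot\nabla v .
\end{align*}
The last two terms are at most $C\|\nabla v\|_{L^2}$. The first integrand vanishes
unless $|x_n|\le|\varphi_2(x')|\le C|x'|^{1+\alpha}$, and in that case
$|x-y|\ge c(h+|x'|)$. Therefore
\begin{equation}\label{close}
\|\nabla(u_2^y-\chi V)\|_{L^2}^2\le
C+C\int_{\R^{n-1}}\frac{|x'|^{1+\alpha}\,dx'}{(h+|x'|)^{2n+2m-2}}
\le Ch^{\alpha+2-n-2m}.
\end{equation}
By \eqref{energy} and \eqref{schauder} in $B_{h/2}$, the oscillation of
$\nabla u_2^y$ in $B_{c_3h}$, on either side of $\partial D_2$, is at most
$Cc_3^{\alpha'}h^{1-n-m}$. Fix $c_3$ so that $Cc_3^{\alpha'}\le c_4/4$. For small $h$,
the two balls $B_{c_3h/4}(\pm\frac12c_3he_n)$ lie on opposite sides of
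$\partial D_2$. By \eqref{close}, each of them contains a point where
$|\nabla u_2^y|\ge\frac12c_4h^{1-n-m}$. This proves \eqref{nondeg}.

\medskip\noindent\emph{Step 3. Lower bounds and choice of $h$.} Let $h$ and $d/h$ be
small. Suppose first that $h\le\ell$, and let
\[
E_1=\{x:|x'|<\ell,\ \varphi_2(x')<x_n<\varphi_1(x')\}.
\]
On $E_1$ we have $\sigma=(k_1-1)I$, with $|k_1-1|\ge\lambda$. By \eqref{gap},
$|E_1\cap B_{c_3h}|\ge cdh^{n-1}$, and, up to a null set, $A\setminus E_1$ lies
outside $B_\ell(he_n)$. Lemma \ref{lmono} on $E_1$, with \eqref{point},
\eqref{tails} and \eqref{nondeg}, gives
\begin{equation}\label{low1}
|g(he_n)|\ge h^{1-n-2m}\big[c_5d-C_5d(h/\ell)^{n+1}-C_5\kappa h\big]-Cb .
\end{equation}
Next, without assuming $h\le\ell$, we have $|E\cap B_{c_3h}|\ge ch^n$. Lemma
\ref{lmono} on $E$ gives in the same way
\begin{equation}\label{low2}
|g(he_n)|\ge h^{1-n-2m}\big[c_5\kappa h-C_5d\big]-Cb .
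\end{equation}

Fix $a\in(0,1)$ with $C_5a^{n+1}\le c_5/4$. If $C_5\kappa a\ell\le c_5d/4$, we take
$h=a\ell$, and the bracket in \eqref{low1} is at least $c_5d/2$. Otherwise
$\kappa\ell\ge cd$. We then take $h=a'\ell$, with a constant $a'$ so large that the
bracket in \eqref{low2} is at least $c_5\kappa h/2$. In both cases
$c\ell\le h\le C\ell$, so $h$ and $d/h$ are indeed small, and the bracket is at least
$c(d+\kappa\ell)$. Thus $|g(he_n)|\ge cQ-Cb$, which is at least $cQ/2$ when $b/Q$ is
small. The bound on $f$ follows from \eqref{upper} and the Cauchy--Schwarz
inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{psym}]
We extend the forms $\langle\Lambda^\pm\cdot,\cdot\rangle$ bilinearly to complex
functions. Let $\phi_j,\phi_l$ be multiplied by $e^{ijt}$ and $e^{ilt}$ under the
rotation by $t$ in the $(x_1,x_2)$ plane, with $|j|,|l|<N/2$. Each $\gamma^\pm$ is
invariant under the rotation by $2\pi/N$. Hence
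$\langle\Lambda^\pm\phi_j,\phi_l\rangle=0$ unless $N$ divides $j+l$, that is, unless
$j+l=0$. If $j+l=0$, the rotation by $\pi/N$ shows that the two values are equal.
Spherical harmonics of degree less than $N/2$ are sums of such functions. So the form
of $\Lambda^+-\Lambda^-$ vanishes when both arguments have degree less than $N/2$.

Let $U_\phi$ be the harmonic extension of $\phi$, let $u_\phi^\pm$ solve \eqref{eq}
with $\gamma=\gamma^\pm$, and let $\Lambda^0$ correspond to $\gamma=1$. The energy
estimate gives $\|\nabla(u^\pm_\phi-U_\phi)\|_{L^2}\le C\|\nabla U_\phi\|_{L^2(B_{3/4})}$.
Hence
\[
|\langle(\Lambda^\pm-\Lambda^0)\phi,\phi'\rangle|
=\Big|\int(\gamma^\pm-1)\nabla u^\pm_\phi\cdot\nabla U_{\phi'}\Big|
\le C\|\nabla U_\phi\|_{L^2(B_{3/4})}\|\nabla U_{\phi'}\|_{L^2(B_{3/4})}.
\]
If $\phi$ contains only degrees at least $N/2$, then
\[
\|\nabla U_\phi\|_{L^2(B_{3/4})}\le(3/4)^{N/2}\|\nabla U_\phi\|_{L^2(B_1)} .
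\]
The two parts of a harmonic function, of low and of high degree, are orthogonal for
the Dirichlet integral. Splitting both arguments in this way proves the Proposition.
\end{proof}

\end{document}
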